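\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Spectral Decomposition of the Recursion Operator for the Universal Hierarchy Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
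We diagonalize Morozov's recursion operator for the universal hierarchy equation. Over any localized solution with $u_y>0$, however large, the B\"acklund autotransformation that defines this operator is the graph of a self-adjoint operator, and its eigenfunctions form a complete system. Hence every bounded Borel function of the recursion operator acts on solutions of the linearized equation. The same holds for the Pavlov equation.
\end{abstract}

\section{Introduction}

Recursion operators of multidimensional dispersionless {\sc pde}s are usually defined as B\"acklund autotransformations of the tangent covering, following \cite{Pap,Gut,Mar}. For the universal hierarchy equation \cite{MAS,Pav}
\begin{equation}\label{uhe}
u_{yy}=u_y\,u_{tx}-u_x\,u_{ty}
\end{equation}
this covering is given by the linearized equation
\begin{equation}\label{lin}
\ell(\varphi)\equiv\varphi_{yy}-u_y\varphi_{tx}-u_{tx}\varphi_y+u_x\varphi_{ty}+u_{ty}\varphi_x=0 .
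\end{equation}
Morozov \cite{Mor} showed that the system
\begin{equation}\label{ro}
\psi_y=u_y\varphi_t-u_{ty}\varphi,\qquad
\psi_x=\varphi_y+u_x\varphi_t-u_{tx}\varphi
\end{equation}
is an autotransformation of (\ref{lin}). Operators of this kind are derived from Lax pairs in \cite{MS,Ser}, and their action on nonlocal symmetries is described in \cite{BKMV}. In these works a recursion operator is a multivalued correspondence. For instance, (\ref{ro}) determines $\psi$ only up to a function of $t$. In two independent variables much more is known: the recursion operators of the KdV and Zakharov--Shabat hierarchies have complete systems of ``squared'' eigenfunctions \cite{Kau,Sac,APP}. We know of no such theorem for a multidimensional dispersionless equation.

In this paper we prove one for (\ref{ro}). Let $u$ be a solution of (\ref{uhe}) that has $u_y>0$ and equals $y$ outside a spatially compact set. No smallness or analyticity is assumed. We show that every solution of (\ref{lin}) with Cauchy data in $\dot H^{1/2}\times\dot H^{-1/2}$ has a unique representation
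\[
\varphi=\int_0^{2\pi}\frac{1+\cos\theta}{\p_t w_\theta}\;f(\theta,w_\theta)\,d\theta,
\qquad f\in L^2(S^1\times\RR),
\]
where $w_\theta$ solves the Lax pair with the parameter $\lambda=\cot(\theta/2)$. We give a formula for $f$ and prove that (\ref{ro}) acts as $f\mapsto\lambda f$. So the correspondence (\ref{ro}) becomes a single-valued self-adjoint operator $\cR$, and it comes with a commutative algebra of bounded operators $F(\cR)$, $F\in L^\infty(\RR)$. It also follows that the differential of the scattering map is invertible at every such $u$.

Several ingredients come from earlier work. For $u=y$ the representation is the plane wave expansion for the wave equation, see e.g.\ \cite{Nak}. Eigenfunctions of the form $1/\p_tw$ appear in \cite{Ser}. In the holomorphic twistor theory of the heavenly equations, the recursion operator acts as multiplication by $\lambda$ \cite{DM}. Scattering theory for vector fields is due to Manakov and Santini \cite{MaSa}. For the Pavlov equation, Grinevich, Santini and Wu \cite{GSW,Wu} constructed complex eigenfunctions by means of the Beltrami equation and described their boundary values by a Riemann--Hilbert problem with a shift. We use this idea for the resolvent of $\cR$. Our integration over the spectral parameter is modeled on the completeness proofs cited above and on Novikov's inversion of the attenuated X-ray transform \cite{Nov}.

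\section{Preliminaries}

\subsection{Localized solutions and Cauchy data}

Put $T=t+x$, $z=x-t$, $r=(y,z)$, so that $\p_t=\p_T-\p_z$ and $\p_x=\p_T+\p_z$. The symbol of (\ref{lin}) is a quadratic polynomial in $\xi_T$ with the leading coefficient $-u_y$ and the discriminant
\[
\Delta=(2u_y\xi_z-u_x\xi_y)^2+4u_y\xi_y^2 .
\]
Thus (\ref{uhe}) and (\ref{lin}) are strictly hyperbolic with respect to $T$ exactly when $u_y>0$.

\begin{definition}
A smooth real solution $u$ of (\ref{uhe}) on a slab $\{T_-<T<T_+\}$, $T_-<0<T_+$, is {\it localized} if $u_y>0$ and $u=y$ for large $|r|$, locally uniformly in $T$.
\end{definition}

By local existence and finite propagation speed \cite[Ch.~16]{Tay}, any real data $u-y,\ u_T\in C_c^\infty(\RR^2)$ with $u_y>0$ generate a localized solution on some slab.

Solving (\ref{ro}) for the $T$-derivatives and using (\ref{uhe}), we get the equivalent system
\begin{equation}\label{K}
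\varphi_T=K_{11}\varphi+K_{12}\psi,\qquad \psi_T=K_{21}\varphi+K_{22}\psi,
\end{equation}
where
\[
K_{11}=\p_z+\frac{u_{ty}}{u_y},\quad K_{12}=\frac{1}{u_y}\p_y,\quad
K_{21}=\p_y-\frac{u_{yy}}{u_y},\quad K_{22}=-\p_z+\frac{u_x}{u_y}\p_y .
\]
Let $k_{ij}(\xi)$ be the value of a covector $\xi$ on the vector field part of $K_{ij}$. For a localized $u$ and fixed $T$ we have:
\begin{itemize}
\item[(A)] $K_{11}=-K_{22}=\p_z$ and $K_{12}=K_{21}=\p_y$ for $|r|\ge a$, with some $a>0$;
\item[(B)] $(k_{11}-k_{22})^2+4k_{12}k_{21}>0$ for all real $\xi\ne0$.
\end{itemize}
Indeed, the expression in (B) equals $\Delta/u_y^2$. In Sections 3 and 4, the $K_{ij}$ are arbitrary first order operators on $\RR^2$ with smooth real coefficients that satisfy (A) and (B).

\subsection{Function spaces}

Let $\dot H^{\pm1/2}$ be the complex homogeneous Sobolev spaces on $\RR^2$. They are mutually dual, $C_c^\infty$ is dense in both, and $\dot H^{1/2}\subset L^4$. Hardy's inequality $\int|h|^2|r|^{-1}dr\le C\|h\|^2_{\dot H^{1/2}}$ holds, see \cite[Chs.~1, 2]{BCD}.

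If $\beta$ is smooth and $\beta$, $|r|\,|\nabla\beta|$ are bounded, then multiplication by $\beta$ is bounded on $\dot H^{\pm1/2}$. To see this, use the norm $\iint|h(r)-h(r')|^2|r-r'|^{-3}$ on $\dot H^{1/2}$, the estimate $\int|\beta(r)-\beta(r')|^2|r-r'|^{-3}dr'\le C/|r|$, Hardy's inequality, and duality. Since also $L^{4/3}\subset\dot H^{-1/2}$, the operators $K_{ij}$ are bounded from $\dot H^{1/2}$ to $\dot H^{-1/2}$. We put
\[
\cH=\dot H^{1/2}\oplus\dot H^{-1/2},\qquad \cN=L^2(S^1\times\RR,\,d\theta\,d\tau).
\]

\begin{definition}
The {\it recursion relation} $\Gamma\subset\cH\times\cH$ consists of the pairs $v=(v_0,v_1)$, $v'=(v_0',v_1')$ with
$v_1=K_{11}v_0+K_{12}v_0'$ and $v_1'=K_{21}v_0+K_{22}v_0'$.
\end{definition}

This is system (\ref{K}) written for the Cauchy data of $\varphi$ and $\psi$.

\subsection{First order elliptic operators}

Let $\mathcal W$ be the Banach space of functions $\Phi\in L^4(\RR^2)$ with $\nabla\Phi\in L^{4/3}$.

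\begin{lemma}\label{ell}
Let $Z=Y+b$ be a first order elliptic operator on $\RR^2$ with smooth complex coefficients. Suppose that outside a compact set the vector field $Y$ is constant and $b=0$. Then $Z\colon\mathcal W\to L^{4/3}$ is an isomorphism, and $Z$ has no kernel in $L^4$.
\end{lemma}

\begin{proof}
In a suitable linear complex coordinate $\omega$ we have $Y=\alpha(\p_{\bar\omega}-\mu\,\p_\omega)$ with $\mu\in C_c^\infty$ and $|\mu|<1$. The Beltrami equation $YW=0$ has a solution $W=\omega+O(1/\omega)$ that is a smooth diffeomorphism of the plane \cite[Ch.~5]{AIM}. In the coordinate $W$,
\[
Z=\alpha'(\p_{\bar W}+b')=\alpha'e^{-h}\,\p_{\bar W}\,e^{h}.
\]
Here $\alpha'$ and $1/\alpha'$ are bounded, $b'\in C_c^\infty$, and $h$ is the Cauchy transform of $b'$. Since $h$ is bounded and $\nabla h\in L^2$, the factors $e^{\pm h}$ preserve $L^{4/3}$, $L^4$ and $\mathcal W$. For $\p_{\bar W}$ the claim follows from the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities and Liouville's theorem.
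\end{proof}

\section{Eigenfunctions of the recursion operator}

\subsection{The spectral pencil}

Let $\lambda=\cot(\theta/2)$ and $\zeta=e^{i\theta}=(\lambda+i)/(\lambda-i)$. Define operators $J_\theta$, $L_\theta$ by
\begin{equation}\label{JL}
K_{11}+\lambda K_{12}=J_\theta+\lambda L_\theta,\qquad
K_{21}+\lambda K_{22}=\lambda J_\theta-L_\theta .
\end{equation}
A pair $(\Psi,\lambda\Psi)$ solves (\ref{K}) if and only if $L_\theta\Psi=0$ and $\Psi_T=J_\theta\Psi$. Solving (\ref{JL}) gives $J_\theta=J(\zeta)$ and $L_\theta=L(\zeta)$, where
\begin{equation}\label{zeta}
J(\zeta)=J^0+\zeta P+\zeta^{-1}\bar P,\qquad L(\zeta)=L^0+i\zeta P-i\zeta^{-1}\bar P,
\end{equation}
\[
2J^0=K_{11}+K_{22},\quad 2L^0=K_{12}-K_{21},\quad 4P=K_{22}-K_{11}-i(K_{12}+K_{21}).
\]
The bar denotes conjugation of the coefficients. In particular, $J_\theta$ and $L_\theta$ are smooth in $\theta\in S^1$. Write $L_\theta=X_\theta+b_\theta$, where $X_\theta$ is a vector field and $b_\theta$ is a function. In the coordinates
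\[
s=y\cos\theta+z\sin\theta,\qquad \tau=y\sin\theta-z\cos\theta
\]
we have $L_\theta=\p_s$ and $J_\theta=\p_\tau$ for $|r|\ge a$.

Let $l(\xi)$ and $p(\xi)$ be the symbols of $L^0$ and $P$, normalized as the $k_{ij}$. The expression in (B) equals $16|p|^2-4l^2$. So for real $\xi\neq0$ the polynomial $ip\zeta^2+l\zeta-i\bar p$ has two distinct roots, both on the unit circle. This has two consequences:
\begin{itemize}
\item[(B1)] $P$, $\bar P$, and $L(\zeta)$ for $0<|\zeta|\ne1$ are elliptic;
\item[(B2)] for real $\theta$, the fields $X_\theta$ and $\p_\theta X_\theta$ are linearly independent at every point.
\end{itemize}

By (B2), $X_\theta$ has no zeros, hence no closed trajectories. By the Poincar\'e--Bendixson theorem it has no bounded half-trajectories. Outside the disc $|r|<a$ its trajectories are straight. So each of them comes from $s=-\infty$ and goes to $s=+\infty$, and after leaving the disc it does not return. Therefore there are unique functions $\sigma_\theta$, $w_\theta$, $e_\theta$, smooth in $(\theta,r)$, such that
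\[
X_\theta\sigma_\theta=1,\quad X_\theta w_\theta=0,\quad L_\theta e_\theta=0,
\qquad (\sigma_\theta,w_\theta,e_\theta)=(s,\tau,1)\ \text{ for } s\le-a .
\]
The pair $(\sigma_\theta,w_\theta)$ is a global coordinate system, and $e_\theta>0$. For $s\ge a$ we have
\[
w_\theta=S_\theta(\tau),\qquad e_\theta=m_\theta(\tau).
\]
Here the {\it scattering map} $S_\theta$ is an increasing diffeomorphism of $\RR$, and $S_\theta(\tau)=\tau$, $m_\theta(\tau)=1$ for $|\tau|\ge a$. For functions $h$ on $\RR$ and $g\in C_c^\infty(\RR^2)$ put
\[
E_\theta h=e_\theta\cdot(h\circ w_\theta),\qquad
\cS_\theta h=m_\theta\cdot(h\circ S_\theta),\qquad
(I_\theta g)(\tau)=\int_{w_\theta=\tau}\frac{g}{e_\theta}\,d\sigma_\theta .
\]
The functions $E_\theta h$ are exactly the solutions of $L_\theta\Psi=0$. The solution of $L_\theta\Phi=g$ that vanishes for $s\ll0$ equals $E_\theta I_\theta g$ for $s\gg0$.

\subsection{Two integral transforms}

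For $f\in\cN$ write $f_\theta=f(\theta,\cdot)$. Define
\begin{equation}\label{AB}
\cB f=\Big(\int_0^{2\pi}\!E_\theta f_\theta\,d\theta,\ \int_0^{2\pi}\!J_\theta E_\theta f_\theta\,d\theta\Big),
\qquad
(\cA v)_\theta=I_\theta\,(v_1-J_{\theta+\pi}v_0).
\end{equation}
The integrals are understood as distributions, and $\cA$ is defined at first for $v_0,v_1\in C_c^\infty$.

\begin{lemma}\label{bd}
The operators $\cB\colon\cN\to\cH$ and $\cA\colon\cH\to\cN$ are bounded.
\end{lemma}

\begin{proof}
For a smooth weight $\rho(\theta,r)$ put $\cX_\rho g(\theta,\tau)=\int_{w_\theta=\tau}\rho\,g\,d\sigma_\theta$. Write the area element as $j\,d\sigma_\theta\,dw_\theta$. Then $I=\cX_{1/e}$, and the map $f\mapsto\int E_\theta f_\theta\,d\theta$ is the transpose of $\cX_{ej}$. By (\ref{zeta}), it suffices to prove that $\cX_\rho\colon\dot H^{-1/2}\to\cN$ is bounded for $\rho=1/e$ and $\rho=ej$. Along each trajectory, both weights equal $1$ before it meets the disc $|r|<a$, and they are constant after it leaves. Choose $\beta_0\in C_c^\infty$ equal to $1$ for $|r|\le3a$, and split $g=\beta_0g+g'$.

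{\it The near part.} By duality we need the bound
\[
\Big\|\beta_0\int_0^{2\pi}\rho j^{-1}f(\theta,w_\theta)\,d\theta\Big\|_{H^{1/2}}\le C\|f\|_\cN .
\]
Let $\hat f(\theta,k)$ be the Fourier transform of $f$ in $\tau$. We treat $k>0$; the part $k<0$ follows by conjugation. Put $\xi=k(\cos\theta,\sin\theta)$ and $h(\xi)=k^{-1/2}\hat f$, so that $\|h\|_{L^2(d\xi)}\le C\|f\|$. Up to a constant factor, our function is
\[
\int e^{i\phi(r,\xi)}\,\beta_0\,\rho j^{-1}\,|\xi|^{-1/2}\,h(\xi)\,d\xi,\qquad \phi=k\,w_\theta(r).
\]
Bounded frequencies give a function bounded in $C^1$, since $|\xi|^{-1/2}\in L^2_{\rm loc}$.

For large frequencies we use the $L^2$ theorem for Fourier integral operators \cite[Ch.~IX, \S3]{Ste}. It says that such an integral is bounded on $L^2$ if the amplitude has order $0$ and compact support in $r$, and the phase is real, homogeneous of degree $1$, and has $\det\phi_{r\xi}\ne0$. By differentiation and interpolation, an amplitude of order $-1/2$ gives a bounded map $L^2\to H^{1/2}$. In our case $\det\phi_{r\xi}=\pm\det(\nabla w_\theta,\nabla\p_\theta w_\theta)$. This is nonzero, because $X_\theta w_\theta=0$, while $X_\theta(\p_\theta w_\theta)=-(\p_\theta X_\theta)w_\theta\ne0$ by (B2).

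{\it The far part.} Let $\cX^0$ be the Radon transform along the lines $\tau={\rm const}$. The Fourier slice theorem gives $\|\cX^0g\|_\cN={\rm const}\cdot\|g\|_{\dot H^{-1/2}}$. For $|\tau|\ge a$ we have $\cX_\rho g'=\cX^0g'$.

Now let $|\tau|<a$ and $|\theta-\theta_0|\le\pi/8$. The sets $\{|\tau|\le a,\ |r|\ge3a,\ \pm s>0\}$ lie in the cones of half-angle $\pi/4$ around $\pm(\cos\theta_0,\sin\theta_0)$. Take a smooth function $\beta$, homogeneous of degree $0$ for $|r|\ge a$, that equals $1$ in the first cone and $0$ in the second for $|r|\ge a$. Then
\[
\cX_\rho g'(\theta,\tau)=\cX^0\big((1-\beta)g'\big)(\theta,\tau)
+\rho^+(\theta,\tau)\,\cX^0(\beta g')\big(\theta,S_\theta^{-1}(\tau)\big),
\]
where the bounded function $\rho^+$ is the final value of $\rho$ on the trajectory. Since $\beta$ and $\beta_0$ are multipliers of $\dot H^{-1/2}$, and finitely many arcs cover $S^1$, the bound follows.
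\end{proof}

\subsection{The boundary value problem with a shift}

Let $\Pi_\pm$ be the projections of $L^2(\RR)$ onto the Hardy spaces of the upper and lower half-planes, that is, onto the frequencies $\pm k>0$. Put
\[
\Pi_\pm^\theta=\cS_\theta^{-1}\,\Pi_\pm\,\cS_\theta,\qquad G_\theta=\Pi_+^\theta-\Pi_- .
\]
Part (i) of the next lemma is the classical uniqueness theorem for Haseman's problem \cite[\S17]{Gak}. We include a proof in the form we need.

\begin{lemma}\label{has}
{\rm(i)} If $h\in\ran\Pi_\mp$ and $\cS_\theta h\in\ran\Pi_\pm$, then $h=0$.

{\rm(ii)} The operator $G_\theta$ is invertible on $H^n(\RR)$ for every integer $n\ge0$, and its inverse depends smoothly on $\theta$ in the operator norm.
\end{lemma}

\begin{proof}
Write $\cS_\theta^{-1}h=\tilde m\cdot(h\circ\tilde S)$. The operator $\Pi_+^\theta-\Pi_+$ has the kernel
\[
\frac{i}{2\pi}\left(\frac{\tilde m(\tau)}{\tilde m(\tau')}\,\frac{\tilde S'(\tau')}{\tilde S(\tau)-\tilde S(\tau')}-\frac1{\tau-\tau'}\right).
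\]
This kernel is smooth in $(\theta,\tau,\tau')$ and vanishes when both $|\tau|,|\tau'|\ge a$. It is $O(|\tau-\tau'|^{-1})$ at infinity, and so are all its derivatives. Hence $\Pi_+^\theta-\Pi_+$ is compact from $L^2$ to every $H^n$ and depends smoothly on $\theta$.

We first show that (i) implies (ii). The operator $G_\theta$ is a compact perturbation of the involution $\Pi_+-\Pi_-$, so we only need injectivity. If $G_\theta f=0$, then (i) applies to $h=\Pi_+^\theta f=\Pi_-f$ and gives $h=0$. Then $f\in\ran\Pi_+$ and $\cS_\theta f\in\ran\Pi_-$, so $f=0$ by (i) again.

By conjugation it suffices to prove (i) for $h\in\ran\Pi_-$. Suppose first that $m_\theta=1$. Then $h=(\Pi^\theta_+-\Pi_+)h\in H^1$. The number $\im\int\bar h\,dh$ is negative unless $h=0$, and the same number for $h\circ S_\theta\in\ran\Pi_+$ is nonnegative. The two are equal by a change of variables, so $h=0$.

Thus (ii) holds for the weight $1$. Applying it to $(\log m_\theta)\circ S_\theta^{-1}$ for a general weight, we get
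\[
\log m_\theta=\eta_+-\eta_-\circ S_\theta,\qquad \eta_\pm\in H^1\cap\ran\Pi_\pm .
\]
The functions $\eta_\pm$ extend to bounded holomorphic functions in the half-planes. So $e^{-\eta_-}h\in\ran\Pi_-$ and $(e^{-\eta_-}h)\circ S_\theta=e^{-\eta_+}\cS_\theta h\in\ran\Pi_+$. The case of the weight $1$ gives $h=0$.
\end{proof}

We write $G$ for the automorphism of $\cN$ given by $(Gf)_\theta=G_\theta f_\theta$.

\section{Completeness of the eigenfunctions}

Fix $v=(v_0,v_1)$ with $v_0,v_1\in C_c^\infty$, and put
\[
g(\zeta)=v_1-J(-\zeta)\,v_0,\qquad \Phi(\zeta)=L(\zeta)^{-1}g(\zeta)\in\mathcal W\quad(0<|\zeta|\ne1).
\]
Both $\zeta L(\zeta)$ and $\zeta g(\zeta)$ are polynomials in $\zeta$. By (B1) and Lemma \ref{ell}, $\Phi$ is holomorphic in the whole disc $|\zeta|<1$. In the same way it is holomorphic for $|\zeta|>1$, including $\zeta=\infty$. At $\zeta=0$ the equation reads $-i\bar P\Phi=\bar Pv_0$, and at $\zeta=\infty$ it reads $iP\Phi=Pv_0$. Hence
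\begin{equation}\label{centre}
\Phi(0)=iv_0,\qquad \Phi(\infty)=-iv_0 .
\end{equation}
Let $\Phi^0_\theta$ be the solution of $L_\theta\Phi=g(e^{i\theta})$ that vanishes for $s\ll0$. For $s\gg0$ it equals $E_\theta(\cA v)_\theta$.

\begin{lemma}\label{lap}
As $\zeta\to e^{i\theta}$ from the interior or the exterior of the unit disc, $\Phi(\zeta)$ converges in the sense of distributions to
$\Phi^{\rm in}_\theta=\Phi^0_\theta+E_\theta f^{\rm in}$ or
$\Phi^{\rm ex}_\theta=\Phi^0_\theta+E_\theta f^{\rm ex}$, respectively. Here $f^{\rm in},f^{\rm ex}\in L^2(\RR)$ satisfy
\begin{equation}\label{bc}
\begin{aligned}
\Pi_+f^{\rm in}&=0,&\qquad \Pi_-^\theta\big(f^{\rm in}+(\cA v)_\theta\big)&=0,\\
\Pi_-f^{\rm ex}&=0,&\qquad \Pi_+^\theta\big(f^{\rm ex}+(\cA v)_\theta\big)&=0 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We treat $|\zeta|<1$. For the exterior, interchange $\Pi_+$ and $\Pi_-$ throughout. Fix $\theta$, and let $s,\tau,\sigma,w$ refer to this $\theta$.

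{\it Step 1: coordinates.} Take a smooth function $\eta(s)$ with values in $[0,1]$ that equals $0$ for $s\le a$ and $1$ for large $s$. Put
\[
\tilde s=\sigma+\eta(s)(s-\sigma),\qquad \tilde\tau=w+\eta(s)(\tau-w).
\]
For $s\ge a$ we have $\sigma=s+d(\tau)$ with $d\in C_c^\infty$. There the Jacobian of $(s,\tau)\mapsto(\tilde s,\tilde\tau)$ is $(1-\eta)S_\theta'+\eta+O(\eta')$, and $X_\theta\tilde s=1-\eta'd$. Choose $\eta'$ so small that both are positive. The map is then a local diffeomorphism equal to the identity outside a compact set, hence a diffeomorphism. Also $X_\theta\tilde s>0$ everywhere.

We use these coordinates and drop the tildes. For $\zeta=e^{i\vartheta}$ near $e^{i\theta}$,
\[
L(\zeta)=\alpha\,(\p_s+c\,\p_\tau+b),\qquad\alpha\ne0,
\]
with coefficients smooth in $(\zeta,s,\tau)$. Outside a fixed compact set, $\alpha$ does not depend on the point, $b=0$, and $c$ equals $c_\infty=-\tan(\vartheta-\theta)$. For $|\zeta|<1$ we have $\im c_\infty<0$. By ellipticity, $\im c<0$ everywhere.

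{\it Step 2: boundary conditions.} Choose $A$ so large that the open disc $|r|<A$ contains this compact set and the support of $v$. The function $\Phi=\Phi(\zeta)$ is smooth. Outside the disc it is a holomorphic function of $\tau-c_\infty s$ in $L^4$, so it is $O(1/|r|)$. Therefore $s\mapsto\Phi(s,\cdot)$ is smooth with values in every $H^n(\RR)$, and
\begin{equation}\label{hardy}
\Pi_+\Phi(-A,\cdot)=0,\qquad \Pi_-\Phi(A,\cdot)=0 .
\end{equation}

{\it Step 3: an energy estimate.} The functions $\Phi_\pm=\Pi_\pm\Phi$ satisfy
\[
(\p_s+c\,\p_\tau+b)\Phi_\pm=\Pi_\pm(g/\alpha)\mp Q\Phi,\qquad
Q=[\Pi_+,c]\,\p_\tau+[\Pi_+,b].
\]
The kernel of $Q=Q(\zeta,s)$ is smooth, vanishes when both arguments are large, and is $O(|\tau-\tau'|^{-1})$. So $Q$ is a Hilbert--Schmidt operator on $L^2(\RR)$, norm continuous in $(\zeta,s)$ up to the unit circle.

Put $|D|=|\p_\tau|$. On $\ran\Pi_\pm$ we have $-c\,\p_\tau=-({\rm Re}\,c)\,\p_\tau\pm(\im c)\,|D|$. The first term is skew-symmetric modulo a bounded operator. For the second, the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Hor} and $\im c\le0$ give
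\[
{\rm Re}\,\big((\im c)\,|D|h,\,h\big)\le C\|h\|^2 .
\]
The constant depends on finitely many derivatives of $c$, so it is uniform in $\zeta$. Hence
\[
\pm\frac{d}{ds}\|\Phi_\pm\|^2\le C\big(\|\Phi_\pm\|^2+\|g\|^2+\|Q\Phi\|^2\big).
\]
Apply Gronwall's inequality forward from $-A$ to $\Phi_+$ and backward from $A$ to $\Phi_-$. By (\ref{hardy}) we obtain, uniformly in $\zeta$,
\begin{equation}\label{en}
M(\zeta)^2:=\sup_{|s|\le A}\|\Phi(s,\cdot)\|^2\le C+C\int_{-A}^{A}\|Q\Phi(s,\cdot)\|^2\,ds .
\end{equation}

{\it Step 4: compactness.} Suppose that $\zeta_n\to e^{i\theta}$ and $M(\zeta_n)\to\infty$. The functions $\Phi(\zeta_n)/M(\zeta_n)$ on $[-A,A]$ are bounded in $L^2(\RR)$, and by the equation they are equicontinuous in $H^{-1}(\RR)$. So a subsequence converges weakly in $L^2(\RR)$ for every $s$.

The limit is weakly continuous in $s$, is annihilated by $L_\theta$, and satisfies (\ref{hardy}). Thus it is $E_\theta h$ with $h\in\ran\Pi_-$ and $\cS_\theta h\in\ran\Pi_+$. By Lemma \ref{has}(i) it is zero. Since $Q$ is compact and norm continuous, $\|Q\Phi(\zeta_n)\|/M(\zeta_n)\to0$ for every $s$. Dominated convergence now contradicts (\ref{en}).

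So $M(\zeta)$ stays bounded, and the same compactness argument applies to $\Phi(\zeta)$ itself. Every limit point solves $L_\theta\Phi=g$ and satisfies (\ref{hardy}). Hence it equals $\Phi^0_\theta+E_\theta f^{\rm in}$, where $f^{\rm in}$ obeys the first line of (\ref{bc}). By Lemma \ref{has}(i), these conditions determine $f^{\rm in}$ uniquely. Since $A$ can be arbitrarily large, the lemma follows.
\end{proof}

Put $F_\theta=f^{\rm in}-f^{\rm ex}$. By (\ref{bc}), $f^{\rm in}=\Pi_-F_\theta$, $f^{\rm ex}=-\Pi_+F_\theta$, and
\[
(\cA v)_\theta=-\Pi_-^\theta f^{\rm in}-\Pi_+^\theta f^{\rm ex}
=(\Pi_+^\theta\Pi_+-\Pi_-^\theta\Pi_-)F_\theta=G_\theta F_\theta .
\]
So the jump of $\Phi$ across the circle is an eigenfunction:
\begin{equation}\label{jump}
\Phi^{\rm in}_\theta-\Phi^{\rm ex}_\theta=E_\theta\,G_\theta^{-1}(\cA v)_\theta .
\end{equation}

Denote the average over $\theta$ by $\langle\cdot\rangle$. By Lemma \ref{lap}, $\Phi$ is weakly continuous up to the circle from each side, so the mean value property applies. With (\ref{centre}) it gives
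\[
\langle\Phi^{\rm in}\rangle=iv_0,\qquad \langle\Phi^{\rm ex}\rangle=-iv_0 .
\]
Next, $J\Phi=(J\mp iL)\Phi\pm ig$. By (\ref{zeta}), the operator $J-iL=J^0-iL^0+2\zeta P$ is regular at $0$, and $J+iL=J^0+iL^0+2\zeta^{-1}\bar P$ is regular at $\infty$. Since $\langle g\rangle=v_1-J^0v_0$, we get
\[
\langle J\Phi^{\rm in}\rangle=(J^0-iL^0)\,iv_0+i\langle g\rangle=L^0v_0+iv_1,
\qquad
\langle J\Phi^{\rm ex}\rangle=L^0v_0-iv_1 .
\]
Subtracting and using (\ref{jump}), we arrive at the completeness relation
\begin{equation}\label{compl}
\cB\,G^{-1}\cA\,v=4\pi i\,v .
\end{equation}
By Lemmas \ref{bd} and \ref{has} and by density, it holds for all $v\in\cH$.

\begin{proposition}
Under conditions {\rm(A)} and {\rm(B)}, the operators $\cB\colon\cN\to\cH$ and $\cA\colon\cH\to\cN$ are isomorphisms, and $\cB^{-1}=(4\pi i)^{-1}G^{-1}\cA$. For $f,f'\in\cN$ we have $(\cB f,\cB f')\in\Gamma$ if and only if $f'=\lambda f$.
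\end{proposition}

\begin{proof}
We begin with two facts. First, (\ref{JL}) and $L_\theta E_\theta=0$ imply that
\begin{equation}\label{f1}
(\cB f,\cB(\lambda f))\in\Gamma\qquad\text{whenever } f,\ \lambda f\in\cN .
\end{equation}
Second,
\begin{equation}\label{f2}
(v,\pm iv)\in\Gamma\quad\text{implies}\quad v=0 .
\end{equation}
Indeed, eliminating $v_1$ gives $Pv_0=0$ or $\bar Pv_0=0$. As $v_0\in L^4$, Lemma \ref{ell} yields $v_0=0$, and then $v_1=0$.

The operator $\cB$ is onto by (\ref{compl}). Let $\cB f=0$ and $f_1=f/(\lambda\mp i)$. Then $\cB(\lambda f_1)=\pm i\,\cB f_1$, so $\cB f_1=0$ by (\ref{f1}) and (\ref{f2}). Since $\zeta^{\pm1}=1\pm2i/(\lambda\mp i)$, it follows that $\cB(\zeta^nf)=0$ for all $n\in\mathbb Z$. Thus all Fourier coefficients of $\theta\mapsto E_\theta f_\theta$ vanish, and $f=0$. So $\cB$ is an isomorphism, and (\ref{compl}) gives the statements about $\cA$ and $\cB^{-1}$.

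Finally, let $(\cB f,\cB f')\in\Gamma$ and put $f_1=(f'-if)/(\lambda-i)$. Then $f_1,\lambda f_1\in\cN$ and $f'-\lambda f_1=i(f-f_1)$. By (\ref{f1}), the pair $(\cB(f-f_1),\,i\cB(f-f_1))$ lies in $\Gamma$. So $f=f_1$ by (\ref{f2}), and $f'=\lambda f$. The converse is (\ref{f1}).
\end{proof}

\section{Spectral decomposition of the recursion operator for the universal hierarchy equation}

Let $u$ be a localized solution. Let $\cZ$ be the space of solutions of (\ref{lin}) that are $C^1$ in $T$ with values in distributions and have $(\varphi,\varphi_T)|_{T=0}\in\cH$. For example, the symmetries $u_t$, $u_x$ and $u_y-1$ lie in $\cZ$. By strict hyperbolicity, an element of $\cZ$ is determined by its Cauchy data \cite[\S23.2]{Hor}.

We construct $e_\theta$ and $w_\theta$ on every slice as in Section 3, and add $T$ to $w_\theta$. Thus $w_\theta=T+\tau$ for $s\ll0$. Substituting $\psi=\lambda\varphi$ into (\ref{ro}) gives $\cL_1\varphi=\cL_2\varphi=0$, where
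\[
\cL_1=\lambda\p_y-\ad_{u_y},\qquad \cL_2=\lambda\p_x-\p_y-\ad_{u_x},\qquad \ad_q=q\,\p_t-q_t .
\]
Since $[\ad_q,\ad_{q'}]=\ad_{qq'_t-q_tq'}$, a direct computation gives
\begin{equation}\label{lax}
[\cL_1,\cL_2]=\ad_{u_yu_{tx}-u_xu_{ty}-u_{yy}}=0,\qquad \p_x\cL_1-\p_y\cL_2=\ell .
\end{equation}
For finite real $\lambda$, the pairs $(\p_T-J_\theta,L_\theta)$ and $(\cL_1,\cL_2)$ are linear combinations of each other with smooth coefficients. So $[\p_T-J_\theta,L_\theta]$ is a linear combination of $\p_T-J_\theta$ and $L_\theta$. It contains no $\p_T$, hence it is a multiple of $L_\theta$.

Let $\Psi=e_\theta\,h(w_\theta)$ with $h$ smooth. Then $L_\theta\Psi=0$, so $L_\theta$ also annihilates $(\p_T-J_\theta)\Psi$. The latter function vanishes for $s\ll0$, hence everywhere. Therefore
\begin{equation}\label{eig}
\Psi_T=J_\theta\Psi,\qquad \cL_1\Psi=\cL_2\Psi=0,\qquad \ell(\Psi)=0 .
\end{equation}
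By approximation, (\ref{eig}) holds in the sense of distributions for all $h\in L^2(\RR)$. Taking $h=1$ and $h={\rm id}$, we see that $w=w_\theta$ solves the Lax pair
\begin{equation}\label{laxw}
\lambda w_y=u_yw_t,\qquad \lambda w_x=w_y+u_xw_t .
\end{equation}
Differentiating (\ref{laxw}) in $t$ and using $\cL_ie_\theta=0$, we find that $e_\theta\,\p_tw_\theta$ solves (\ref{laxw}) too. So this product equals its value for $s\ll0$, that is, $e_\theta\,\p_tw_\theta=1+\cos\theta$. We can now state the main result.

\begin{theorem}
Let $u$ be any localized solution of {\rm(\ref{uhe})}. For $f\in L^2(S^1\times\RR)$ put
\begin{equation}\label{main}
\varphi_f=\int_0^{2\pi}e_\theta\,f(\theta,w_\theta)\,d\theta .
\end{equation}
\begin{itemize}
\item[\rm(i)] The map $f\mapsto\varphi_f$ is a bijection onto $\cZ$. For every $T$, the $\cH$-norm of the Cauchy data of $\varphi_f$ at time $T$ is equivalent to $\|f\|_{L^2}$.
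\item[\rm(ii)] The inverse map is
\[
f(\theta,\cdot)=\frac1{4\pi i}\,G_\theta^{-1}I_\theta\,(\varphi_T-J_{\theta+\pi}\varphi)\big|_{T=0}.
\]
If the Cauchy data lie in $C_c^\infty$, then $f$ is smooth.
\item[\rm(iii)] Two elements $\varphi=\varphi_f$ and $\psi=\varphi_{f'}$ of $\cZ$ satisfy {\rm(\ref{ro})} if and only if $f'=\cot(\theta/2)\,f$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{eig}), $\varphi_f$ solves (\ref{lin}). Its Cauchy data at time $T$ are the image of $f(\theta,\tau+T)$ under the operator $\cB$ of that slice. So (i) and the formula in (ii) follow from the Proposition and uniqueness for the Cauchy problem. For data in $C_c^\infty$ the function $\cA v$ is smooth with compact support, so $f$ is smooth by Lemma \ref{has}(ii).

If $f'=\lambda f$, integrating $\cL_i\big(e_\theta f(\theta,w_\theta)\big)=0$ over $\theta$ gives (\ref{ro}). Conversely, (\ref{ro}) at $T=0$ says that $(\cB f,\cB f')\in\Gamma$, so $f'=\lambda f$ by the Proposition.
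\end{proof}

Give $\cZ$ the inner product $(\varphi_f,\varphi_{f'})=(f,f')_{L^2}$. It is conserved in time, and its norm is equivalent to the Sobolev norm on each slice. The properties of the multiplication operator by $\cot(\theta/2)$ give

\begin{corollary}
On $\cZ$, system {\rm(\ref{ro})} defines a single-valued, injective, self-adjoint operator $\psi=\cR(\varphi)$. Its spectrum is $\RR$, is purely absolutely continuous, and has infinite multiplicity. For every bounded Borel function $F$, the formula
\[
F(\cR)\,\varphi_f=\varphi_{F(\lambda)f}
\]
defines a bounded operator on the solutions of {\rm(\ref{lin})} in $\cZ$, and $F\mapsto F(\cR)$ is an isometric embedding of the algebra $L^\infty(\RR)$. The operators $\cR$ for any two localized solutions are unitarily equivalent.
\end{corollary}

Next we identify $\cA$. Let $u^\varepsilon$ be a smooth family of localized solutions with a common bound on the supports of $u^\varepsilon-y$. Denote $\p_\varepsilon|_{\varepsilon=0}$ by a dot, and put $\varphi=\dot u$. For $\theta\ne0,\pi$ let $\chi=\dot w_\theta/\p_tw_\theta$. Varying (\ref{laxw}) gives $\cL_1\chi=\varphi_y$ and $\cL_2\chi=\varphi_x$. This means that the pair $(\chi,\lambda\chi-\varphi)$ solves (\ref{ro}), and hence (\ref{K}).

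Eliminate $\chi_T$ from (\ref{K}) and use the identity $\lambda K_{12}-K_{22}=\lambda L_\theta-J_{\theta+\pi}$, which follows from (\ref{JL}) and (\ref{zeta}). We get
\[
L_\theta\big((1+\lambda^2)\chi-\lambda\varphi\big)=\varphi_T-J_{\theta+\pi}\varphi .
\]
The function in parentheses vanishes for $s\ll0$. So at $T=0$ and for $s\gg0$ it equals $E_\theta(\cA v)_\theta$, where $v=(\varphi,\varphi_T)$. Since $e_\theta\,\p_tw_\theta/(1+\lambda^2)=\frac12\sin^2\theta$, we obtain
\[
\dot S_\theta\circ S_\theta^{-1}=\tfrac12\sin^2\theta\;(\cA v)_\theta .
\]
The operator $G$ commutes with multiplication by $\lambda$, so the Proposition gives

\begin{corollary}
At every localized solution, the normalized differential of the scattering map, $\dot u\mapsto2\sin^{-2}\theta\;\dot S_\theta\circ S_\theta^{-1}$, extends to an isomorphism $\cZ\to L^2(S^1\times\RR)$. It transforms $\cR$ into multiplication by $\lambda$.
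\end{corollary}

Locally, the eigenfunctions are complete without any condition at infinity.

\begin{corollary}
Let $u$ be a smooth solution of {\rm(\ref{uhe})} near a point where $u_y>0$. Then every smooth solution of {\rm(\ref{lin})} near this point has the form {\rm(\ref{main})} in a smaller neighborhood, with $f$ smooth. The functions $e_\theta$, $w_\theta$ can be chosen independently of that solution.
\end{corollary}

\begin{proof}
Move the point to the origin. Extend $u_y|_{T=0}$ from a small neighborhood to a positive function equal to $1$ outside a compact set. Integrating in $y$, we get an extension $U$ of $u|_{T=0}$ such that $U-y$ is bounded and vanishes for large $|z|$. Let $\beta$ be a cutoff function equal to $1$ near $0$, with $0\le\beta\le1$. For large $N$, the function $y+\beta(y/N)(U-y)$ has a positive $y$-derivative.

Together with a cutoff of $u_T$, this function generates a localized solution. By local uniqueness it coincides with $u$ near the origin. Now cut off the Cauchy data of $\varphi$, apply the Theorem, and use local uniqueness for (\ref{lin}).
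\end{proof}

The case $u_y<0$ reduces to this one by the symmetry $(u,t)\mapsto(-u,-t)$.

\begin{example}
The proof of the Theorem uses only (A), (B), strict hyperbolicity of $\ell$, commutativity of $\cL_1$ and $\cL_2$, and the fact that their common solutions satisfy $\ell(\Psi)=0$. We check these for the Pavlov equation
\[
u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}
\]
and its recursion operator \cite[Eq.~(10)]{BKMV}
\[
\psi_y+u_x\psi_x-u_{xx}\psi=\varphi_x,\qquad \psi_t+u_y\psi_x-u_{xy}\psi=\varphi_y .
\]
Put $T=t+x$ and $z=t-x$. Let $u$ have spatially compact support, locally uniformly in $T$, and suppose that $\nu=1+u_y>0$. The system takes the form (\ref{K}) with
\[
K_{21}=\nu^{-1}\p_y,\qquad K_{22}=\nu^{-1}\big((u_y-1)\p_z+u_{xy}\big),
\]
\[
K_{11}=\p_z+u_xK_{21},\qquad K_{12}=\p_y+u_x(K_{22}-\p_z)-u_{xx}.
\]
Condition (A) is clear. The discriminant of the symbol of the linearization $\ell$ is $(2\xi_z-u_x\xi_y)^2+4\nu\xi_y^2>0$, and the expression in (B) is this discriminant divided by $\nu^2$. The operators
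\[
\cL_1=\lambda(\p_y+u_x\p_x-u_{xx})-\p_x,\qquad \cL_2=\lambda(\p_t+u_y\p_x-u_{xy})-\p_y
\]
commute by virtue of the equation, and $\p_y\cL_1-\p_x\cL_2=\lambda\ell$. So the Theorem and Corollary 1 hold for the Pavlov equation, for solutions of any size with $u_y>-1$.
\end{example}

\section{Conclusion}

We have shown that the recursion operator (\ref{ro}) is self-adjoint with a complete system of eigenfunctions over every localized solution, with no eigenvalues or spectral singularities even for large solutions. The result concerns the linearized equation over a fixed background. The constants in the norm equivalence depend on $u$ and $T$, and we have not studied the nonlinear flows with the generators $F(\cR)(u_t)$. These flows, as well as periodic backgrounds, where trajectories of $X_\theta$ do not escape to infinity, are natural subjects for further work.

\end{document}
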